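\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newcommand{\CQB}{\operatorname{CQB}}
\newcommand{\dCQB}{{}^{d}\!\operatorname{CQB}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\red}{\mathrm{red}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Holomorphic sectional curvature on spherical varieties]{Holomorphic sectional curvature on spherical varieties and the Calabi operator on K\"ahler C-spaces}
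\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C55; Secondary 14M27, 53C30, 53D20}
\keywords{Spherical variety, K\"ahler C-space, holomorphic sectional curvature, K\"ahler reduction, Calabi curvature operator}

\begin{abstract}
We show that every K\"ahler class on a smooth projective spherical variety contains an invariant metric of positive holomorphic sectional curvature. This extends the theorem of Li and Petersen for flag manifolds and that of Zhang for toric manifolds. For a general action of a compact connected group, we give a necessary and sufficient condition in terms of K\"ahler quotients. We also bound the Calabi operator of every invariant K\"ahler metric on a flag manifold. For Einstein constant $2$ its spectrum lies in $[-2+4/k^*,4/k_*]$, where $k_*$ and $k^*$ are the extreme anticanonical degrees of the root curves; the lower bound is attained in infinite families. Examples show that the existence theorem fails both in complexity one and for almost homogeneous varieties. The proofs use a monotone iteration of K\"ahler reduction and a Casimir estimate, and no classification.
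\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler manifold with positive holomorphic sectional curvature is projective and rationally connected \cite{Yan18}. Much less is known about which rationally connected manifolds carry such a metric. Yau asked in particular whether the condition survives blowing up \cite[Problem~67]{Yau93}. Metrics on projective, Grassmannian and flag bundles were constructed in \cite{AHZ18,Mag22}, and Zhang \cite{Zha26} treated projective toric manifolds and their iterated blow-ups at points. Li and Petersen \cite[Theorem~1.1]{LP26} proved positivity for every invariant K\"ahler metric on a K\"ahler C-space, that is, on a generalized flag manifold. Special cases were due to Itoh \cite{Ito78} and Lohove \cite{Loh19}. Lee \cite{Lee26} has since given a second proof, by K\"ahler reduction.

Toric manifolds and flag manifolds belong to one larger class. Throughout, $G$ is a compact connected Lie group. The \emph{complexity} of a $G^{\C}$-variety is the codimension of a general orbit of a Borel subgroup, and a smooth variety of complexity zero is \emph{spherical}. Further examples are complete quadrics and the other complete symmetric varieties \cite{DP83}, all smooth horospherical varieties, including the nonhomogeneous ones of Picard number one \cite{Pas09}, and blow-ups of spherical varieties along invariant submanifolds. We extend the positivity theorem to this whole class. We then return to C-spaces and strengthen the spectral theorem of \cite{LP26}.

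\subsection{Holomorphic sectional curvature}

For a real tangent vector $x\neq0$ put $H(x)=R(x,Jx,Jx,x)/|x|^4$.

\begin{theorem}\label{thm:spherical}
Let $M$ be a smooth projective spherical $G^{\C}$-variety. Every K\"ahler class on $M$ contains a $G$-invariant K\"ahler metric with $H>0$.
\end{theorem}

On a flag manifold each K\"ahler class contains exactly one invariant metric, so this case is \cite[Theorem~1.1]{LP26}. When $G$ is a torus we recover Zhang's existence theorem for toric manifolds. The proof uses neither result. It also answers Yau's question for invariant centers in spherical varieties.

Spherical varieties are those whose K\"ahler quotients $\mu^{-1}(\Ad(G)\lambda)/G$ are points, where $\mu$ is the moment map; see \cite{HW90}. For other actions these quotients are the only obstruction. We call their holomorphic sectional curvature the \emph{reduced curvature}. Section~\ref{sec:general} defines it by a formula that also makes sense at singular points.

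\begin{theorem}\label{thm:general}
Let $G$ act holomorphically on a compact connected K\"ahler manifold with $b_1=0$. A K\"ahler class contains a $G$-invariant metric with $H>0$ if and only if it contains a $G$-invariant metric with positive reduced curvature.
\end{theorem}

The assumption $b_1=0$ is necessary for $H>0$. To prove both theorems we start from any invariant metric, replace $M$ by the K\"ahler quotient of $M\times N$ for a positively curved tube $N\subset G^{\C}$, and repeat. The complex manifold and the K\"ahler class do not change. The main observation is that the curvature, viewed as a function on \emph{covectors}, increases at each step. A compactness argument then reduces the problem to one covector at a time, where it becomes a question in invariant theory.

The operation is a K\"ahler counterpart of Cheeger's deformation \cite{Che73}, and Theorem~\ref{thm:general} is in the spirit of the lifting theorems \cite{LY74,SW15} for scalar and Ricci curvature. Related deformations of K\"ahler structures appear in \cite{BG04,BHKMN23}. The curvature formula for a K\"ahler quotient is Kobayashi's \cite{Kob87}; it is applied to flat spaces in \cite{Zha26,Lee26}.

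\subsection{The Calabi curvature operator}

Let $\cC$ be the Calabi operator on $\Sym^2T^{1,0}M$ \cite{CV60}. For the K\"ahler-Einstein metric with $\Ric=2g$ on a C-space, Li and Petersen \cite[Theorem~1.2]{LP26} proved that $\operatorname{Spec}(\cC)\subset(-2,2]$. The classical types were also treated by Jian and Zhang \cite{JZ26}. Equivalently, the cross quadratic bisectional curvatures of Ni \cite{Ni21} satisfy $\CQB\geq0$ and $\dCQB>0$, as Ni and Zheng had conjectured \cite{NZ25}.

Let $k_*$ and $k^*$ be the least and greatest anticanonical degrees of the torus-invariant rational curves in $M$. Then $2\leq k_*\leq k^*$.

\begin{theorem}\label{thm:calabi}
Let $g$ be any invariant K\"ahler metric on a K\"ahler C-space of positive dimension, and let $\Lambda$ be its largest Ricci eigenvalue. Then $\CQB\geq0$ and
\[
-\Bigl(1-\frac{2}{k^*}\Bigr)\Lambda\;\leq\;\cC\;\leq\;\frac{2}{k_*}\,\Lambda .
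\]
In particular, if $\Ric=2g$, then $\operatorname{Spec}(\cC)\subset[-2+4/k^*,\,4/k_*]$.
\end{theorem}

For Einstein metrics, the upper bound and the simply-laced case of the lower bound are \cite[Theorems~4.1 and~4.4]{LP26}. That paper computes the least eigenvalue in type $G_2$, and obtains $\cC>-2$ in types $B$, $C$ and $F_4$ by separate block estimates. Here one Casimir inequality covers all types and all invariant metrics. The lower bound is attained in types $A$, $C$ and $F_4$ (Corollary~\ref{cor:coxeter}). We do not determine the least eigenvalue of every C-space.

\subsection{Counterexamples}

One might hope to weaken sphericity in Theorem~\ref{thm:spherical}, or to obtain $\dCQB>0$ in Theorem~\ref{thm:calabi}. The natural statements are false.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item There is a smooth rational projective $\C^*$-surface, of complexity one, with a K\"ahler class that contains no metric with $H>0$.
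\item There is a smooth projective $\mathrm{SL}_3(\C)$-variety with an open orbit that has no $\mathrm{SU}(3)$-invariant K\"ahler metric with $H>0$.
\item There are invariant K\"ahler metrics on $G_2/T^2$ for which $\dCQB$ takes negative values.
\end{enumerate}
\end{theorem}

Part~(2) concerns invariant metrics only. Yau's question for arbitrary centers and arbitrary metrics is not settled here.

Section~\ref{sec:prelim} collects the formulas we need. Section~\ref{sec:hsc} proves Theorems~\ref{thm:spherical} and~\ref{thm:general}, Section~\ref{sec:calabi} proves Theorem~\ref{thm:calabi}, and Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moment maps and K\"ahler reduction}

Fix an invariant inner product $(\cdot,\cdot)$ on $\g$ and extend it to a Hermitian product on $\g^{\C}$. Let $G$ act on a K\"ahler manifold $Y$ by holomorphic isometries. Write $\eta_Y$ for the vector field generated by $\eta\in\g$. For $Z=\eta+i\eta'$ put $Z_Y=\eta_Y+J\eta'_Y$, and for $\mathfrak a\subset\g^{\C}$ put $\mathfrak a\cdot y=\{Z_Y(y):Z\in\mathfrak a\}$.

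A moment map is an equivariant map $\mu:Y\to\g$ with $\nabla(\mu,\eta)=J\eta_Y$. One exists if $Y$ is compact and $b_1(Y)=0$. If the K\"ahler form is $i\partial\bar\partial\Psi$ with $\Psi$ invariant, then $(\mu,\eta)=\frac12d\Psi(J\eta_Y)$ defines one. Equivariance gives $\langle J\eta_Y,\eta'_Y\rangle=(\mu,[\eta,\eta'])$, and therefore
\begin{equation}\label{eq:sign}
|Z_Y|^2-|\bar Z_Y|^2=-2\bigl([i\mu,Z],Z\bigr).
\end{equation}

The operator $\ad(i\mu(y))$ is self-adjoint. Let $\q_y$ be the sum of its eigenspaces with eigenvalue $\leq0$; this is a parabolic subalgebra. The isotropy algebra $\g_y\subset\g$ commutes with $\mu(y)$, so it lies in $\q_y$. If $Z\in\q_y$ and $Z_Y(y)=0$, then \eqref{eq:sign} forces $\bar Z_Y(y)=0$. Hence
\begin{equation}\label{eq:stab}
\{Z\in\q_y:Z_Y(y)=0\}=\g_y^{\C}.
\end{equation}

All covectors are real. For a covector $\theta$ at $y$ with metric dual $x$, define
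\[
\cH(\theta)=R(x,Jx,Jx,x),\qquad b_\theta(\eta)=\langle\nabla_x\eta_Y,Jx\rangle\quad(\eta\in\g).
\]
We call $\theta$ \emph{basic} if $\mu(y)=0$ and $\theta$ annihilates $\g^{\C}\cdot y$. In that case set
\begin{equation}\label{eq:HG}
\cH^G(\theta)=\cH(\theta)+4\sup_{\eta\in\g}\bigl\{2b_\theta(\eta)-|\eta_Y(y)|^2\bigr\}\in\mathbb R\cup\{\infty\}.
\end{equation}

Suppose $G$ acts freely on $\mu^{-1}(0)$. Then $Y/\!\!/G=\mu^{-1}(0)/G$ is K\"ahler. Its tangent space is identified, isometrically and complex linearly, with the horizontal space $(\g^{\C}\cdot y)^\perp$. Thus its covectors correspond to basic covectors of the same length.

\begin{lemma}[Kobayashi \cite{Kob87}]\label{lem:kob}
Under this correspondence, the function $\cH$ of $Y/\!\!/G$ equals $\cH^G$.
\end{lemma}

\begin{proof}
The level set has normal space $J\g\cdot y$. For horizontal $x,x'$, its second fundamental form and the O'Neill tensor $A$ of the projection satisfy
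\[
\langle\mathrm{II}(x,x'),J\eta_Y\rangle=\langle\nabla_x\eta_Y,Jx'\rangle,\qquad
\langle A_xx',\eta_Y\rangle=-\langle\nabla_x\eta_Y,x'\rangle .
\]
Since $\nabla\eta_Y$ is skew and commutes with $J$, we get $\mathrm{II}(Jx,Jx)=\mathrm{II}(x,x)$, $\mathrm{II}(x,Jx)=0$ and $|A_xJx|=|\mathrm{II}(x,x)|$. The Gauss and O'Neill equations therefore add $(1+3)|\mathrm{II}(x,x)|^2$ to $\cH$. The supremum in \eqref{eq:HG} is $|\mathrm{II}(x,x)|^2$.
\end{proof}

\begin{lemma}[Reduction in stages]\label{lem:stages}
Let $G=G_1\times G_2$, with $G_1$ acting freely on its zero level. Let $\theta$ be basic at $y$, and let $\bar\theta$ be the corresponding covector on $Y/\!\!/G_1$. Then $\cH^{G_2}(\bar\theta)=\cH^{G}(\theta)$. Moreover, $b_{\bar\theta}(\eta_2)=b_\theta(\eta)$ whenever $\eta=\eta_1+\eta_2$ satisfies $\eta_Y(y)\perp\g_1\cdot y$.
\end{lemma}

\begin{proof}
Each $\eta_2\in\g_2$ determines exactly one such $\eta$. Along the level set of $G_1$, the field $\eta_Y$ differs from the horizontal lift of the field induced by $\eta_2$ by a vertical field that vanishes at $y$. The covariant derivative of this difference at $y$ is vertical, hence orthogonal to $Jx$. So $b_{\bar\theta}(\eta_2)=b_\theta(\eta)$, and the two fields have the same length at $y$. By orthogonality, the supremum over $\g$ is the sum of the suprema over $\g_1$ and over these $\eta$. Now apply Lemma~\ref{lem:kob}.
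\end{proof}

\subsection{The Calabi operator and the cross quadratic forms}

In a unitary frame, $\langle\cC S,S\rangle=\sum R_{p\bar qr\bar s}S_{pr}\overline{S_{qs}}$, and symmetric tensors carry the norm of the tensor product. The Fubini--Study metric $g_{\mathrm{FS}}$ is normalized by $\cC=2$. For $A\in T^{1,0}M\otimes T^{1,0}M$ with symmetric part $S$, put
\[
\mathcal M(A)=(\Ric\otimes g)(A,A),\qquad \mathcal R(A)=\langle\cC S,S\rangle .
\]
Then $\CQB=\mathcal M-\mathcal R$ and $\dCQB=\mathcal M+\mathcal R$; see \cite[Section~2.1]{LP26}.

\subsection{Flag manifolds and the invariant curvature formula}

We use the notation of \cite[Section~2]{LP26}; see also \cite[Chapter~8]{Bes87}. Let $M=G/K$ be a C-space with $G$ semisimple, so that $\g^{\C}=\m_-\oplus\mathfrak k^{\C}\oplus\m_+$ and $T_o^{1,0}M=\m_+$. Let $\Delta_T^+$ be the set of roots of $\m_+$ and $\Phi_T$ the set of simple roots in $\Delta_T^+$. Let $B$ be an invariant bilinear form, negative definite on $\g$. It induces the pairing $(\alpha,\beta)$ of roots, and the Hermitian product $\langle U,V\rangle_B=B(U,V^*)$ with $U^*=-\bar U$. Choose root vectors with $E_\alpha^*=E_{-\alpha}$ and $|E_\alpha|_B=1$.

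An invariant K\"ahler metric is given by $|E_\alpha|_g^2=g_\alpha=\alpha(\xi)>0$ for $\alpha\in\Delta_T^+$, where $\xi$ is central in $\mathfrak k^{\C}$. Let $\delta$ be the sum of the roots in $\Delta^+_T$, and $\rho_K$ the half sum of the positive roots of $K$. The weight $\delta$ is dominant and orthogonal to the roots of $K$. The Ricci eigenvalue on $E_\alpha$ is $(\delta,\alpha)/g_\alpha$. The root curve of $\alpha\in\Delta_T^+$ has anticanonical degree
\[
k_\alpha=2(\delta,\alpha)/|\alpha|^2\geq2,
\]
and $k_*,k^*$ are the extreme values of $k_\alpha$.

We quote the following form \cite[Proposition~2.1]{LP26} of Lohove's formula \cite{Loh19}. The component $R_{\alpha\bar\beta\gamma\bar\epsilon}$ on the root vectors vanishes unless $\alpha+\gamma=\beta+\epsilon$. In that case, with $s=g_\alpha+g_\gamma$,
\begin{equation}\label{eq:curv}
R_{\alpha\bar\beta\gamma\bar\epsilon}=\frac{\min(g_\alpha,g_\beta)\min(g_\gamma,g_\epsilon)N_1+\min(g_\alpha,g_\epsilon)\min(g_\gamma,g_\beta)N_2}{s},
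\end{equation}
where $N_1=B([E_\alpha,E_{-\beta}],[E_\gamma,E_{-\epsilon}])$ and $N_2=B([E_\alpha,E_{-\epsilon}],[E_\gamma,E_{-\beta}])$.

\section{Positive holomorphic sectional curvature}\label{sec:hsc}

\subsection{A positively curved tube in $G^{\C}$}

Write elements of $G^{\C}$ uniquely as $u\exp(i\zeta)$, with $u\in G$ and $\zeta\in\g$. The \emph{left} and \emph{right} actions of $v\in G$ are $a\mapsto va$ and $a\mapsto av^{-1}$.

\begin{lemma}\label{lem:tube}
For each $r>0$ there is a tube $N=\{u\exp(i\zeta):|\zeta|<\varepsilon\}$ with an exact, $G\times G$-invariant K\"ahler form that has $H>0$. The left and right actions have moment maps $\Ad(u)f(\zeta)$ and $-f(\zeta)$. Here $f$ is an equivariant diffeomorphism from $\{|\zeta|<\varepsilon\}$ onto a ball of radius greater than $r$, and $f(\zeta)$ is a positive multiple of $\zeta$.
\end{lemma}

\begin{proof}
Consider the $G\times G$-invariant potential $\Psi=|\zeta|^2-\kappa|\zeta|^4$. In the holomorphic chart $z\mapsto\exp z$ we have $\zeta=\operatorname{Im}z+O(|z|^2)$. So $i\partial\bar\partial\Psi$ is positive at the identity, and $|\zeta|^4=|\operatorname{Im}z|^4+O(|z|^5)$.

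The $3$-jet of $\Psi$ at the identity does not depend on $\kappa$. Hence, for $X\in\g^{\C}$, the component $R(X,\bar X,X,\bar X)$ there is its value for $\kappa=0$ plus
\[
\kappa\,\partial_t^2\partial_{\bar t}^2\,|\operatorname{Im}(tX)|^4=\kappa\Bigl(|X|^4+\tfrac12|(X,\bar X)|^2\Bigr).
\]
Fix $\kappa$ so large that $H>0$ at the identity. By invariance the form is K\"ahler with $H>0$ along $G$, and hence on a tube $N$. We may assume $6\kappa\varepsilon^2<1$.

Now use the potential $L\Psi$, where $L>0$. The function $|\zeta|$ is the distance from the base point in the symmetric space $G^{\C}/G$. By the first variation formula, the derivative of $|\zeta|^2$ along $t\mapsto\exp(it\eta)\exp(i\zeta)$ is $2(\zeta,\eta)$. Since $\Psi$ is also invariant under inversion, the moment maps are as stated, with $f(\zeta)=L(1-2\kappa|\zeta|^2)\zeta$. Take $L$ large.
\end{proof}

\subsection{A monotone deformation}

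Let $(M,g)$ be a compact connected K\"ahler manifold on which $G$ acts by holomorphic isometries with moment map $\mu$. The action extends to $G^{\C}$. Choose $N$ so that the image of $f$ contains $\mu(M)$. For $p\in M$ put
\[
\zeta=\zeta(p)=f^{-1}(\mu(p)),\qquad a=a(p)=\exp(i\zeta)\in N .
\]
For $\theta\in T_p^*M$ define $\theta'\in T_{ap}^*M$ and $\phi\in T_a^*N$ by
\[
\theta'\circ da=\theta,\qquad \phi(aZ)=\theta(Z_M(p))\quad(Z\in\g^{\C}).
\]
Here $da$ is the differential of the action of the fixed group element $a$. The symbols $\eta_N$ and $b_\phi$ will refer to the right action on $N$.

\begin{proposition}\label{prop:step}
The map $p\mapsto a(p)p$ is a diffeomorphism of $M$. There is an invariant K\"ahler metric $g'$ in the class of $g$, with moment map satisfying $\mu'(ap)=\mu(p)$, such that
\begin{align}
|\theta'|_{g'}^2&=|\theta|_g^2+|\phi|^2,\label{eq:norm}\\
\cH_{g'}(\theta')&=\cH_g(\theta)+\cH_N(\phi)+4\sup_{\eta\in\g}\bigl\{2b_\theta(\eta)+2b_\phi(\eta)-|\eta_M(p)|_g^2-|\eta_N(a)|^2\bigr\}.\label{eq:step}
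\end{align}
Also $|\eta_M(ap)|_{g'}\leq C|\eta|$, where $C$ depends only on $N$ and $a$.
\end{proposition}

\begin{proof}
Let $G$ act on $M\times N$ through its action on $M$ and the right action on $N$. This action is free, with moment map $\mu(p)-f(\zeta)$. Each orbit in the zero level contains exactly one point $(p,a(p))$. Thus $\sigma(p)=[p,a(p)]$ is a diffeomorphism from $M$ onto the quotient.

The map $\pi(p,a)=ap$ is an invariant holomorphic submersion $M\times N\to M$. The kernel of $d\pi$ is $\g^{\C}\cdot(p,a)$, by dimension. So $\pi$ induces a local biholomorphism $\bar\pi$ from the quotient to $M$. The composite $\bar\pi\sigma(p)=a(p)p$ is homotopic to the identity through the maps $p\mapsto\exp(it\zeta(p))p$. It is thus a covering that induces an isomorphism of fundamental groups, hence a diffeomorphism. Let $g'$ be the image of the quotient metric under $\bar\pi$.

The pullback of the reduced form by $\sigma$ is $\omega_g+a^*\omega_N$. Since $\omega_N$ is exact, $g'$ lies in the class of $g$. The left action on $N$ descends to the quotient, and $\bar\pi$ identifies it with the given action on $M$. Hence $g'$ is invariant and $\mu'(ap)=f(\zeta)=\mu(p)$. Also $|\eta_M(ap)|_{g'}$ is at most the length at $a$ of the field of $\eta$ for the left action.

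Finally, $\pi^*\theta'=(\theta,\phi)$ at $(p,a)$. This gives \eqref{eq:norm}, and Lemma~\ref{lem:kob} gives \eqref{eq:step}.
\end{proof}

Since $\mu'(M)=\mu(M)$, we can iterate with the same $N$. Put $g_0=g$ and $g_{j+1}=g_j'$. Starting from $(p,\theta)$ we obtain points $p_j$, covectors $\theta_j\in T_{p_j}^*M$, and covectors $\phi_j$ on $N$. The moment map of $g_j$ takes the value $\mu(p)$ at $p_j$, so \emph{the same element $a$ occurs at every step}. Thus $p_j=a^jp$, $\theta_j\circ d(a^j)=\theta$, and
\begin{equation}\label{eq:phi}
\phi_j(aZ)=\theta\Bigl(\bigl(e^{-j\ad(i\zeta)}Z\bigr)_M(p)\Bigr).
\end{equation}
Put $h_j(\theta)=\cH_{g_j}(\theta_j)$. By \eqref{eq:norm} and \eqref{eq:step}, both $|\theta_j|_{g_j}$ and $h_j(\theta)$ are nondecreasing in $j$. Let $h_\infty(\theta)\in\mathbb R\cup\{\infty\}$ be the limit of $h_j(\theta)$. Let $W_p\subset T_p^*M$ be the annihilator of $\q_p\cdot p$.

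\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}
\item If $\theta\notin W_p$, then $h_\infty(\theta)=\infty$.
\item If $\theta\in W_p$, then $\phi_j\to0$ exponentially.
\item If $h_\infty(\theta)>0$ for every $p$ and every $0\neq\theta\in W_p$, then $g_j$ has $H>0$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\zeta$ is a positive multiple of $\mu(p)$. In case (1) there is an eigenvector $Z$ of $\ad(i\zeta)$, with eigenvalue $\leq0$, such that $\theta(Z_M(p))\neq0$. By \eqref{eq:phi}, $|\phi_j|$ is bounded away from zero. As $N$ has $H>0$ at $a$, the increments $h_{j+1}-h_j\geq\cH_N(\phi_j)$ are bounded away from zero too. In case (2) only positive eigenvalues contribute to \eqref{eq:phi}.

For (3), consider the sets $\{h_j>0\}$ in the unit cotangent bundle of $g$. They are open and increasing, and by (1) and the hypothesis they cover this compact space. So one of them is the whole space. The map $(p,\theta)\mapsto(p_j,\theta_j)$ is a bijection of $T^*M$ that is linear on fibers. Hence $g_j$ has $H>0$ for this and all larger $j$.
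\end{proof}

\subsection{Spherical varieties}

For $\eta\in\g_p$, the endomorphism $\nabla\eta_M(p)$ is the linearization of $\eta_M$ at a zero. It does not depend on the metric, and $J\nabla\eta_M(p)$ is self-adjoint for every invariant K\"ahler metric.

\begin{lemma}\label{lem:unstable}
Suppose $M$ is spherical and $0\neq\theta\in W_p$. There is an $\eta\in\g_p$ such that $\theta$ vanishes on every eigenspace of $J\nabla\eta_M(p)$ with eigenvalue less than $1$.
\end{lemma}

\begin{proof}
Let $L$ be the identity component of the stabilizer of $p$ in $G$. It preserves $\q_p\cdot p$. Choose an $L$-invariant complex complement $V$ of $\q_p\cdot p$ in $T_pM$, and a complex complement $\mathfrak s$ of $\g_p^{\C}$ in $\q_p$. By \eqref{eq:stab}, $\mathfrak s$ maps isomorphically onto $\q_p\cdot p$.

Identify a neighborhood of $p$ with a neighborhood of $0\in T_pM$, using holomorphic coordinates in which the compact group $L$ acts linearly. Then $(Z,w)\mapsto\exp(Z)w$ is a local biholomorphism $\mathfrak s\times V\to M$ at the origin. The parabolic subgroup with Lie algebra $\q_p$ contains a Borel subgroup, so it has a dense open orbit. This orbit therefore contains a small vector $w\in V$. At that point
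\[
T_wM=\mathfrak s\cdot w+\g_p^{\C}\cdot w,\qquad \g_p^{\C}\cdot w\subset V,\qquad \dim\mathfrak s=\dim M-\dim V .
\]
Hence $\g_p^{\C}\cdot w=V$, so $L^{\C}$ has an open orbit in $V$ and no nonconstant invariant polynomial on $V$. By complete reducibility, the same is true of the invariant polynomials on $V^*$. Taking real parts identifies $V^*$ with $W_p$.

By the Hilbert--Mumford criterion \cite[Theorem~2.1]{MFK94}, there is a one-parameter subgroup $\lambda$ of $L^{\C}$ with $\lambda(t)\theta\to0$ as $t\to0$. Conjugating $\lambda$ within its parabolic subgroup preserves this property, so we may assume $\lambda(S^1)\subset L$. Then $\theta$ is a sum of weight vectors with positive integer weights. Take for $\eta$ the generator of this circle, with the appropriate sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
A spherical variety is unirational, so $b_1(M)=0$. Averaging gives an invariant metric $g$ in the chosen class, and it has a moment map. By Lemma~\ref{lem:limit} it suffices to prove that $h_\infty(\theta)=\infty$ for $0\neq\theta\in W_p$.

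Let $\eta$ be given by Lemma~\ref{lem:unstable}. It commutes with $\mu(p)$, and hence with $a$. So $\eta_M(p_j)=0$, and $d(a^j)$ intertwines the linearizations of $\eta_M$ at $p$ and $p_j$. The $g_j$-dual $x_j$ of $\theta_j$ therefore lies in the sum of the eigenspaces of $J\nabla\eta_M(p_j)$ with eigenvalue at least $1$. Consequently
\[
|b_{\theta_j}(\eta)|=\langle J\nabla_{x_j}\eta_M,x_j\rangle_{g_j}\geq|\theta_j|^2_{g_j}\geq|\theta|_g^2 .
\]
On the other hand, $b_{\phi_j}(\eta)\to0$ by Lemma~\ref{lem:limit}(2). Restricting the supremum in \eqref{eq:step} to multiples of $\eta$ gives, for large $j$,
\[
h_{j+1}(\theta)-h_j(\theta)\geq\frac{4\bigl(b_{\theta_j}(\eta)+b_{\phi_j}(\eta)\bigr)^2}{|\eta_N(a)|^2}\geq\frac{|\theta|_g^4}{|\eta_N(a)|^2}.
\]
The right side is positive and independent of $j$. Hence $h_\infty(\theta)=\infty$.
\end{proof}

\subsection{General actions}\label{sec:general}

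We no longer assume that $M$ is spherical. For $p\in M$, let $\cO\subset\g$ be the adjoint orbit through $o=-\mu(p)$. It has a unique invariant K\"ahler structure whose moment map is the inclusion \cite[Chapter~8]{Bes87}. By \eqref{eq:sign}, the parabolic stabilizer of $o$ in $\g^{\C}$ is $\q_p$. So the basic covectors of $M\times\cO$ at $(p,o)$ are the pairs $(\theta,\psi)$ with $\theta\in W_p$ and $\psi(Z_{\cO}(o))=-\theta(Z_M(p))$ for all $Z\in\g^{\C}$. Define
\[
\cH^{\red}(\theta)=\cH^G(\theta,\psi)\qquad(\theta\in W_p).
\]
By Lemma~\ref{lem:kob}, this is the curvature of the K\"ahler quotient $(M\times\cO)/\!\!/G$ wherever the action is free. We say that $g$ has \emph{positive reduced curvature} if $\cH^{\red}(\theta)>0$ for all $p$ and all $0\neq\theta\in W_p$.

\begin{proposition}\label{prop:red}
For $\theta\in W_p$ we have $h_\infty(\theta)\geq\cH^{\red}(\theta)$.
\end{proposition}

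\begin{proof}
We may assume that $h_\infty(\theta)$ is finite. Since $\Ad(a)$ preserves $\q_p$, each $\theta_j$ extends to a basic covector $(\theta_j,\psi_j)$ at $(p_j,o)$. Here $\psi_j(Z_{\cO}(o))=-\phi_j(aZ)$, so $\psi_j\to0$ exponentially. Put
\[
\beta_j=b_{\theta_j}+b_{\psi_j}\in\g^*,\qquad Q_j(\eta)=|\eta_M(p_j)|^2_{g_j}+|\eta_{\cO}(o)|^2 .
\]
The constants $c,C>0$ below do not depend on $j$.

\emph{Step 1: $\cH^{\red}_{g_j}(\theta_j)$ and $\beta_j|_{\g_p}$ do not depend on $j$.} Let $G\times G$ act on $(M,g_j)\times N\times\cO$. The first factor acts on $M$ and by the right action on $N$. The second acts on $\cO$ and by the left action on $N$. The quotient by the first factor is $(M,g_{j+1})\times\cO$.

The quotient by the second factor is $(M,g_j)\times\cO'$, where $\cO'=(N\times\cO)/\!\!/G$. Each point of $\cO'$ has a unique representative $(\exp(i\zeta'),-f(\zeta'))$, and the remaining action has moment map $-f(\zeta')$ there. This map is an equivariant diffeomorphism $\cO'\to\cO$. By uniqueness it is a holomorphic isometry.

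The covector $(\theta_j,\phi_j,\psi_{j+1})$ at $(p_j,a,o)$ is basic. It corresponds to $(\theta_{j+1},\psi_{j+1})$ in the first quotient and to $(\theta_j,\psi_j)$ in the second. For $\eta\in\g_p$, the field of $(\eta,\eta)$ vanishes at $(p_j,a,o)$. Both claims now follow from Lemma~\ref{lem:stages}.

\emph{Step 2: $\sum_j|\beta_j|^2<\infty$, and $\beta_j$ vanishes on $\g_p$.} By \eqref{eq:step} and the last assertion of Proposition~\ref{prop:step},
\[
h_{j+1}(\theta)-h_j(\theta)\geq c\,|b_{\theta_j}+b_{\phi_j}|^2 .
\]
The left side is summable, and $b_{\phi_j}$ and $b_{\psi_j}$ decay exponentially. So the series converges. By Step~1, $\beta_j|_{\g_p}=0$.

\emph{Step 3: $Q_j(\eta)\geq c|\eta|^2/(j+1)$ for $\eta\perp\g_p$.} Let $\mathfrak u$ be the nilradical of $\q_p$, and let $\tau\in T_p^*M$ annihilate $\mathfrak u\cdot p$. Applied to $\tau$, formulas \eqref{eq:phi} and \eqref{eq:norm} give $|\tau_j|^2_{g_j}\leq C(j+1)|\tau|_g^2$.

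Write $\eta=\eta'+\eta''$, with $\eta'$ in the centralizer of $\mu(p)$ and $\eta''$ orthogonal to it. Then $\eta'\perp\g_p$. By \eqref{eq:stab}, the map $\eta'\mapsto\eta'_M(p)$ is injective modulo $\mathfrak u\cdot p$ on such elements. So we can choose a unit $\tau$ as above with $\tau(\eta'_M(p))\geq c|\eta'|$. Since $\eta'$ commutes with $a$, we have $\tau_j(\eta'_M(p_j))=\tau(\eta'_M(p))$. Hence
\[
|\eta'|^2\leq C(j+1)|\eta'_M(p_j)|_{g_j}^2 .
\]
Moreover $|\eta''|\leq C|\eta_{\cO}(o)|$ and $|\eta''_M(p_j)|_{g_j}\leq C|\eta''|$. Together these prove the claim.

The three steps give
\begin{align*}
\cH^{\red}(\theta)&=h_j(\theta)+\cH_{\cO}(\psi_j)+4\sup_{\eta\perp\g_p}\{2\beta_j(\eta)-Q_j(\eta)\}\\
&\leq h_\infty(\theta)+\cH_{\cO}(\psi_j)+C(j+1)|\beta_j|^2 .
\end{align*}
The middle term tends to zero. The last term tends to zero along a subsequence, because $\sum|\beta_j|^2$ converges.
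\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $g$ has positive reduced curvature, then $g_j$ has $H>0$ for large $j$, by Proposition~\ref{prop:red} and Lemma~\ref{lem:limit}(3). Conversely, suppose $g$ has $H>0$. Each orbit $\cO$ is a flag manifold or a point, so $\cH_{\cO}\geq0$ by Theorem~\ref{thm:spherical}. Then \eqref{eq:HG} gives $\cH^{\red}(\theta)\geq\cH_g(\theta)>0$ for $\theta\neq0$.
\end{proof}

\section{The spectrum of the Calabi operator}\label{sec:calabi}

In this section $M=G/K$ is a C-space with an arbitrary invariant K\"ahler metric. Sums over roots run over $\Delta_T^+$.

\subsection{A Casimir estimate}

Put $e_\lambda=\ad E_\lambda$, so that $e_\lambda^*=\ad E_{-\lambda}$. Let $\{U_i\}$ be a $B$-orthonormal basis of $\mathfrak k^{\C}$ with $U_i^*=U_i$. The Casimir operator $\sum_i(\ad U_i)^2$ of $K$ acts on $E_\alpha$ by a scalar $c_\alpha$. Define
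\[
\ell_\alpha=\sum_{\lambda+\beta=\alpha}|[E_\lambda,E_\beta]|_B^2,
\]
where the sum is over ordered pairs. The next identity extends the simply-laced root count in \cite[Lemma~4.5]{LP26}.

\begin{lemma}\label{lem:count}
For $\alpha\in\Delta_T^+$ we have $c_\alpha+\ell_\alpha=(\delta,\alpha)$.
\end{lemma}

\begin{proof}
Since $[e_\beta,e_\beta^*]E_\alpha=(\alpha,\beta)E_\alpha$,
\[
(\delta,\alpha)=\sum_\beta|[E_{-\beta},E_\alpha]|_B^2-\sum_\beta|[E_\beta,E_\alpha]|_B^2 .
\]
Split each bracket in the first sum along $\m_+\oplus\mathfrak k^{\C}\oplus\m_-$, and use $B([E_{-\beta},E_\alpha],U)=B(E_{-\beta},[E_\alpha,U])$. The $\m_+$-components contribute $\ell_\alpha$. The $\mathfrak k^{\C}$-components contribute $\sum_i|[E_\alpha,U_i]|_B^2=c_\alpha$. The $\m_-$-components contribute $\sum_\lambda|[E_\alpha,E_\lambda]|_B^2$, which cancels the second sum.
\end{proof}

Let $\m_1\subset\m_+$ be spanned by the $E_\alpha$ for which $\alpha$ is not a sum of two roots in $\Delta_T^+$.

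\begin{proposition}\label{prop:casimir}
If $S\in\Sym^2\m_+$ lies in the $K$-isotypic component of highest weight $\nu$, then
\[
\langle\cC S,S\rangle\geq\frac{(\nu,\nu+2\rho_K)-(\nu,\delta)}{\nu(\xi)}\,\|S\|_g^2 .
\]
Equality holds if $S\in\Sym^2\m_1$.
\end{proposition}

\begin{proof}
Write $S=\sum S_{\alpha\gamma}E_\alpha\otimes E_\gamma$, so that $\|S\|_g^2=\sum g_\alpha g_\gamma|S_{\alpha\gamma}|^2$. The center of $K$ acts on $S$ by a character. Hence, whenever $S_{\alpha\gamma}\neq0$, we have $g_\alpha+g_\gamma=s:=\nu(\xi)$ and $(\delta,\alpha+\gamma)=(\delta,\nu)$. Consider the operators
\[
\Omega_K=\sum_i\ad U_i\otimes\ad U_i,\qquad
\Omega=\Omega_K+\sum_\lambda(e_\lambda\otimes e_\lambda^*+e_\lambda^*\otimes e_\lambda).
\]
By invariance of $B$, the number $N_1$ in \eqref{eq:curv} is $\langle\Omega(E_\alpha\otimes E_\gamma),E_\beta\otimes E_\epsilon\rangle_B$.

For $u>0$, let $P_u$ be the orthogonal projection onto the span of the $E_\alpha$ with $g_\alpha>u$. Put $S^{u,v}=(P_u\otimes P_v)S$. The two terms of \eqref{eq:curv} contribute equally to $\langle\cC S,S\rangle$, because $S$ is symmetric. As in \cite[Section~4.2]{LP26}, write $\min(x,y)=\int_0^\infty\mathbf 1_{u<x}\mathbf 1_{u<y}\,du$. Applying this to both minima gives
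\begin{equation}\label{eq:integral}
\langle\cC S,S\rangle=\frac2s\int_0^\infty\!\!\int_0^\infty\langle\Omega S^{u,v},S^{u,v}\rangle_B\,du\,dv .
\end{equation}

Let $T=S^{u,v}$. Since $P_u$ commutes with $K$, the tensor $T$ is again isotypic of type $\nu$. Comparing the Casimir operator of the tensor product with those of its factors yields
\begin{equation}\label{eq:K}
\langle\Omega_KT,T\rangle_B=\frac12\sum\bigl((\nu,\nu+2\rho_K)-c_\alpha-c_\gamma\bigr)|T_{\alpha\gamma}|^2 .
\end{equation}
The remaining part of $\langle\Omega T,T\rangle_B$ is
\[
2\operatorname{Re}\sum_\lambda\langle(1\otimes e_\lambda^*)T,(e_\lambda^*\otimes1)T\rangle_B .
\]
In each summand the first tensor is fixed by $P_u\otimes1$, and the second by $1\otimes P_v$. So we may insert these projections, and the sum equals
\begin{equation}\label{eq:rest}
2\operatorname{Re}\sum_\lambda\bigl\langle(1\otimes P_ve_\lambda^*)T,(P_ue_\lambda^*\otimes1)T\bigr\rangle_B
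\geq-\sum\bigl(\ell_\alpha(u)+\ell_\gamma(v)\bigr)|T_{\alpha\gamma}|^2,
\end{equation}
where
\[
\ell_\alpha(u)=\sum_\lambda|P_ue_\lambda^*E_\alpha|_B^2=\sum_{\lambda+\beta=\alpha,\ g_\beta>u}|[E_\lambda,E_\beta]|_B^2 .
\]
The function $\ell_\alpha(u)$ vanishes for $u\geq g_\alpha$. Interchanging $\lambda$ and $\beta$, and using $g_\lambda+g_\beta=g_\alpha$, we find
\[
\int_0^\infty\ell_\alpha(u)\,du=\sum_{\lambda+\beta=\alpha}g_\beta\,|[E_\lambda,E_\beta]|_B^2=\tfrac12g_\alpha\ell_\alpha .
\]
Now $T_{\alpha\gamma}=\mathbf 1_{u<g_\alpha}\mathbf 1_{v<g_\gamma}S_{\alpha\gamma}$. Inserting \eqref{eq:K} and \eqref{eq:rest} in \eqref{eq:integral} gives
\[
\langle\cC S,S\rangle\geq\frac1s\sum\bigl((\nu,\nu+2\rho_K)-(c_\alpha+\ell_\alpha)-(c_\gamma+\ell_\gamma)\bigr)g_\alpha g_\gamma|S_{\alpha\gamma}|^2 .
\]
Lemma~\ref{lem:count} turns this into the stated inequality. If $S\in\Sym^2\m_1$, both sides of \eqref{eq:rest} vanish, and equality holds.
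\end{proof}

\subsection{The two bounds}

\begin{proof}[Proof of Theorem~\ref{thm:calabi}]
The operator $\cC$ commutes with $K$, so for the lower bound it suffices to treat one isotypic component. Its highest weight has the form $\nu=\alpha+\gamma$ with $\alpha,\gamma\in\Delta_T^+$, and $(\nu,\rho_K)\geq0$. If $(\alpha,\gamma)<0$, then $\nu\in\Delta_T^+$. Otherwise $|\nu|^2\geq|\alpha|^2+|\gamma|^2$. In both cases the definition of $k^*$ gives $(\nu,\delta)\leq\frac12k^*|\nu|^2$. Also $(\nu,\delta)\leq\Lambda\,\nu(\xi)$. By Proposition~\ref{prop:casimir}, on this component
\[
\cC\geq\frac{|\nu|^2-(\nu,\delta)}{\nu(\xi)}\geq-\Bigl(1-\frac2{k^*}\Bigr)\frac{(\nu,\delta)}{\nu(\xi)}\geq-\Bigl(1-\frac2{k^*}\Bigr)\Lambda .
\]

For the upper bound we use the Gauss equation, following \cite[Theorem~4.1]{LP26}. The fundamental representations give an embedding $(F_\beta)_{\beta\in\Phi_T}$ of $M$ into a product of projective spaces. Put $\gamma_\beta=F_\beta^*g_{\mathrm{FS}}$. Invariant closed $(1,1)$-forms are determined by their periods on the simple root curves, and the Ricci form is the same for all invariant metrics. Hence, as in \cite[Section~2.3]{LP26},
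\[
g=\sum_{\beta\in\Phi_T}t_\beta\gamma_\beta\quad(t_\beta>0),\qquad \Ric=\sum_{\beta\in\Phi_T}k_\beta\gamma_\beta .
\]
Let $A$ have symmetric part $S$. The Gauss equation for the product of the metrics $t_\beta g_{\mathrm{FS}}$ gives
\[
\mathcal R(A)\leq2\sum_\beta t_\beta(\gamma_\beta\otimes\gamma_\beta)(S,S)\leq2\sum_\beta t_\beta(\gamma_\beta\otimes\gamma_\beta)(A,A).
\]
Discarding the nonnegative terms with $\beta\neq\beta'$, we also have
\[
\mathcal M(A)=\sum_{\beta,\beta'}k_\beta t_{\beta'}(\gamma_\beta\otimes\gamma_{\beta'})(A,A)\geq k_*\sum_\beta t_\beta(\gamma_\beta\otimes\gamma_\beta)(A,A).
\]
So $\mathcal R\leq(2/k_*)\mathcal M$. This gives both $\CQB\geq(1-2/k_*)\mathcal M\geq0$ and $\cC\leq2\Lambda/k_*$.
\end{proof}

\subsection{Sharpness of the lower bound}

\begin{corollary}\label{cor:coxeter}
Let $G$ be simple with Coxeter number $h$, and let $\Ric=2g$. Then
\[
\lambda_{\min}(\cC)\geq-2+\frac4{k^*}\geq-2+\frac2{h-1}.
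\]
Both inequalities are equalities for the following spaces:
\begin{enumerate}
\item the variety of incident points and hyperplanes in $\PP^r$, for $r\geq2$;
\item the Grassmannian of isotropic $2$-planes in a symplectic $\C^{2r}$, for $r\geq3$;
\item the $15$-dimensional flag manifold of $F_4$ whose Levi factor has type $B_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The dominant weight $\delta=2\rho-2\rho_K$ takes its largest value on the highest coroot. There $2\rho$ equals $2(h-1)$ and $\rho_K$ is nonnegative. So $k^*\leq2(h-1)$.

In the three cases $\m_1$ is, respectively, $\C^{r-1}\oplus(\C^{r-1})^*$, $\C^2\otimes\C^{2r-4}$, and the spin representation of $\mathrm{Spin}(7)$. Each is an orthogonal representation of $[K,K]$, so $\Sym^2\m_1$ contains an invariant vector $S\neq0$. In standard coordinates its weight $\nu$ is $e_1-e_{r+1}$, $e_1+e_2$, or $e_1$. Summing the tangent roots gives $\delta=r\nu$, $(2r-1)\nu$, or $11\nu$. In each case $\delta=(h-1)\nu$. Since $(\nu,\rho_K)=0$ and $\nu(\xi)=\frac12(\nu,\delta)$, the equality case of Proposition~\ref{prop:casimir} gives
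\[
\frac{\langle\cC S,S\rangle}{\|S\|_g^2}=-2+\frac2{h-1}.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{sec:examples}

We prove the three parts of Theorem~\ref{thm:examples} in turn.

\subsection{A surface of complexity one}

Let $C$ be a curve of genus two with hyperelliptic involution $\iota$. Let $\Sigma$ be the quotient of $C\times\PP^1$ by $(x,z)\mapsto(\iota x,-z)$. It has twelve nodes. Let $\pi:M\to\Sigma$ be the minimal resolution, with exceptional curves $E_1,\dots,E_{12}$. The action of $\C^*$ on $\PP^1$ induces an action on $M$ of complexity one. The surface $M$ is rational, since it fibers over $C/\iota=\PP^1$ with rational general fiber.

The surface $\Sigma$ is a double cover of $(C/\iota)\times(\PP^1/\pm1)=\PP^1\times\PP^1$, branched along a curve of bidegree $(6,2)$. Thus $K_\Sigma$ is the pullback of $\cO(1,-1)$. The pullback $L$ of $\cO(1,2)$ is ample, and $K_\Sigma\cdot L=2$. For small $\varepsilon>0$ the class $\kappa=\pi^*L-\varepsilon\sum E_i$ is K\"ahler. Since $K_M=\pi^*K_\Sigma$, we have $c_1(M)\cdot\kappa=-2$.

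Every K\"ahler metric in $\kappa$ therefore has negative total scalar curvature. By Berger's formula \cite{Ber66}, the scalar curvature at a point is a positive multiple of the average of $H$ there. So no metric in $\kappa$ has $H>0$. This proves part~(1).

\subsection{A variety with an open orbit}

Let $\mathrm{SL}_3(\C)$ act on $\PP(\C^3\otimes\C^3)$ through the first factor. The tensors of rank three form an open orbit. Let $E\subset\PP^2$ be a smooth cubic, and let $M$ be the blow-up along the invariant submanifold
\[
Y=\{[u\otimes v]:[u]\in\PP^2,\ [v]\in E\}.
\]
Then $M$ also has an open orbit.

The diagonal torus $T\subset\mathrm{SU}(3)$, with standard weights $\epsilon_1,\epsilon_2,\epsilon_3$, fixes the curve $\{[e_1]\}\times E\subset Y$. Along this curve the normal bundle of $Y$ splits into weight subbundles of ranks $1,2,2$, with weights $0$, $\epsilon_2-\epsilon_1$, $\epsilon_3-\epsilon_1$. Projectivizing the second one gives a $\PP^1$-bundle $F\to E$ in the exceptional divisor. It is a connected component of the fixed set of $T$ in $M$, because all weights on its normal bundle are nonzero.

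Hence $F$ is a totally geodesic complex surface for every invariant K\"ahler metric. If such a metric had $H>0$, then $F$ would be rationally connected by \cite{Yan18}. But $F$ maps onto an elliptic curve. This proves part~(2).

\subsection{Negative dual cross quadratic curvature}

Let $\alpha$ and $\beta$ be the short and long simple roots of $G_2$, with $|\alpha|^2=\frac23$, $|\beta|^2=2$ and $(\alpha,\beta)=-1$. On $G_2/T^2$ the coefficients $g_\alpha,g_\beta>0$ are arbitrary. Since $\delta=2\rho$, the Ricci eigenvalues on the unit root vectors $x_\alpha,x_\beta$ are $2/(3g_\alpha)$ and $2/g_\beta$. As $\alpha-\beta$ is not a root, \eqref{eq:curv} gives
\[
R(x_\alpha,\bar x_\alpha,x_\beta,\bar x_\beta)=-\frac1{g_\alpha+g_\beta}.
\]
For $A=3g_\alpha\,x_\alpha\otimes x_\beta+g_\beta\,x_\beta\otimes x_\alpha$ we obtain
\[
\dCQB(A)=6g_\alpha+2g_\beta-\frac{(3g_\alpha+g_\beta)^2}{g_\alpha+g_\beta}
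=\frac{(3g_\alpha+g_\beta)(g_\beta-g_\alpha)}{g_\alpha+g_\beta}.
\]
This is negative whenever $g_\alpha>g_\beta$, which proves part~(3).

\end{document}
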